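\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{indentfirst}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Res}{\mathsf R}
\newcommand{\bb}{\mathfrak b}

\title[Once-reinforced random walks in the plane]{Ballisticity and range of once-reinforced random walks in the plane}
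\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an arbitrarily weak reinforcement can destroy recurrence in the plane. There is a periodic subgraph of $\ZZ^2$ on which the once-reinforced random walk has nonzero velocity and linear range for every sufficiently small nonzero reinforcement. The same holds on $\ZZ^2$ itself for generic periodic initial weights, which may be arbitrarily close to constant. Thus the recurrence conjectured for the square lattice fails for generic periodic weights on that lattice. More generally, for every edge reinforcement that stops after finitely many crossings, we express the first-order drift through effective resistances, and prove ballisticity for weak reinforcement whenever this drift is nonzero. For constant weights, where recurrence remains open, we exclude directional transience at every reinforcement strength.
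\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected, locally finite graph whose edges carry conductances $c_e>0$, and fix $\delta>-1$. The once-reinforced random walk $S=(S_n)_{n\ge0}$ gives weight $c_e$ to an edge that it has not yet crossed, and weight $(1+\delta)c_e$ to an edge that it has crossed in either direction. Each step follows an incident edge, chosen with probability proportional to its current weight. We denote the range by
\[
 R_n=\bigl|\{S_0,\ldots,S_{n-1}\}\bigr|,\qquad n\ge1.
\]

\begin{theorem}\label{thm:orrw}
Consider either of the following networks:
\begin{enumerate}
\item[(i)] the periodic subgraph $G_*$ of $\ZZ^2$ in Figure \ref{fig:graph}, with unit conductances;
\item[(ii)] the lattice $\ZZ^2$ with $(N\ZZ)^2$-periodic conductances, $N\ge2$, chosen outside a certain closed subset of $(0,\infty)^{2N^2}$ of Lebesgue measure zero.
\end{enumerate}
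There is $\delta_0>0$, depending on the network, such that for $0<|\delta|<\delta_0$ the once-reinforced random walk satisfies
\[
 \lim_{n\to\infty}\frac{S_n}{n}=v\ne0,\qquad
 \lim_{n\to\infty}\frac{R_n}{n}=\theta>0\qquad\text{a.s.},
\]
with deterministic $v$ and $\theta$. In particular, it is transient.
\end{theorem}

These networks are recurrent. The weights seen by the walk are symmetric and stay within a fixed factor of the initial ones, so freezing them at any time gives a recurrent Markov chain. For $\delta>0$ the walk is moreover attracted to its own past. It nevertheless escapes with positive speed. In (ii), all conductances may be as close to one as we wish.

Our starting point is the theorem of Qin \cite{Qin} that the balanced excited random walk $M(2,1,2)$ is recurrent, with range asymptotic to $\pi n/\log n$. Qin also shows that recurrence persists in inhomogeneous balanced cookie environments with small budgets. Balanced walks were introduced by Benjamini, Kozma and Schapira \cite{BKS}; see \cite{PQ,Qin2} for recent results in higher dimensions. Qin's theorem raises the question of whether planar recurrence survives every mild first-visit rule that favours no direction. Balanced walks are martingales. The standard first-visit model outside that class is the once-reinforced walk of Davis \cite{Davis}, in which symmetry of the weights takes the place of zero drift.

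Sidoravicius conjectured that the once-reinforced walk on $\ZZ^2$ with unit conductances is recurrent for every $\delta>0$; see \cite{KS}. Recurrence is known on cylinders $\ZZ\times\Gamma$, with $\Gamma$ finite, for small and for large $\delta$, by work of Sellke \cite{Sellke}, Vervoort \cite{Vervoort}, and Kious, Schapira and Singh \cite{KSS}. Elboim and Kozma \cite{EK} proved transience on $\ZZ^d$ for $d\ge6$ and small $\delta$. Bou-Rabee and Peres \cite{BP} proved that the range exponent on $\ZZ^d$ is at least $d/(d+1)$. Simulations of Foster, Grassberger and Paczuski \cite{FGP} suggest that on $\ZZ^2$ the walk collapses into a compact cluster for every $\delta>0$.

Two general results point towards recurrence on arbitrary recurrent networks. Poudevigne \cite{Poudevigne} proved that the \emph{linearly} edge-reinforced walk is recurrent whenever the underlying network is. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} proved that on trees, recurrence survives bounded adapted increases of the conductances. They also constructed a transient walk on $\ZZ^2$ with adapted increasing conductances, using a rule that singles out a direction. We know of no earlier recurrent network on which the once-reinforced walk with $\delta>0$ was shown to be transient.

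Theorem \ref{thm:orrw} shows that the analogue of Poudevigne's theorem is false, and that recurrence is not monotone in $\delta$. It also shows that Sidoravicius's conjecture does not extend to periodic planar graphs, and cannot be proved by an argument that tolerates small changes of the conductances uniformly in $\delta$. We do not decide the conjecture itself. For constant conductances we prove only that the walk crosses every line infinitely often (Proposition \ref{prop:symmetric}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.5cm]
 \clip (-0.6,-0.6) rectangle (12.6,7.6);
 \draw[step=1,gray!25,very thin] (-1,-1) grid (13,8);
 \foreach \i in {0,1,2,3} {\draw[thick] (4*\i,-1)--(4*\i,8);}
 \foreach \i in {-1,0,1,2,3} {\foreach \j in {-1,0,1,2} {
  \begin{scope}[shift={(4*\i,\i+4*\j)}]
   \draw[thick] (0,0)--(1,0);
   \draw[thick] (1,0) rectangle (2,1);
   \draw[thick] (2,1)--(4,1);
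   \fill (0,0) circle (2.5pt);
  \end{scope}}}
\end{tikzpicture}
\caption{The graph $G_*$. The dots form the lattice generated by $(4,1)$ and $(0,4)$. Consecutive dots in a row are joined by one edge, a unit square, and two more edges. Consecutive dots in a column are joined by four edges.}
\label{fig:graph}
\end{figure}

\subsection{Periodic networks and reinforcement profiles}

Theorem \ref{thm:orrw} comes from an explicit criterion, which also covers reinforcement spread over several crossings.

A \emph{periodic network} is a connected, locally finite simple graph $G=(V,E)$ with conductances $c_e>0$ and a free action $x\mapsto x+k$ of $\ZZ^2$. The action is by automorphisms, preserves the conductances, and has finitely many orbits. Planarity is not required. Fix an invariant orientation of the edges, and sets $V_0\subset V$, $E_0\subset E$ of orbit representatives. For a function $F$ on $V$ and an edge $e=(x,y)$, put
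\[
 \nabla F(e)=F(y)-F(x),\qquad
 \Delta F(x)=\sum_{z\sim x}c_{xz}\bigl(F(z)-F(x)\bigr).
\]
Solving a linear system on the finite quotient gives \emph{harmonic coordinates} $h:V\to\RR^2$, unique up to an additive constant, with
\[
 h(x+k)=h(x)+k,\qquad \Delta h=0.
\]
Let $\Res(x,y)$ be the effective resistance, and for $e=(x,y)$ let $p_e=c_e\Res(x,y)\in(0,1]$. By Lemma \ref{lem:limit} below, there is a periodic function $\chi$, unique up to an additive constant, such that
\begin{equation}\label{eq:chi}
 \Delta\chi(x)=\sum_{e\ni x}p_e-2,\qquad x\in V.
\end{equation}

A \emph{profile} is a function $f:\{0,1,2,\ldots\}\to\RR$ that is constant on $\{J,J+1,\ldots\}$ for some $J\ge1$. Put $w(j)=1+\delta f(j)$, and assume that these numbers are positive. Let $N_n(e)$ be the number of crossings of $e$ during the first $n$ steps, and let $\FF_n=\sigma(S_0,\ldots,S_n)$. The reinforced walk is defined by
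\begin{equation}\label{eq:law}
 \PP(S_{n+1}=y\mid\FF_n)=\frac{c_{S_ny}\,w\bigl(N_n(S_ny)\bigr)}{W_n},
 \qquad y\sim S_n,
\end{equation}
where $W_n$ is the normalizing sum. The once-reinforced walk has $f(j)=\one_{\{j\ge1\}}$ and $J=1$.

Set $a_j=f(J)-f(j-1)$ and
\begin{equation}\label{eq:Gamma}
 \Gamma(p)=\frac1{2-p}\sum_{j=1}^Ja_j\Bigl(\frac{-p}{2-p}\Bigr)^{j-1}.
\end{equation}
For the once-reinforced walk, $\Gamma(p)=1/(2-p)$. We define the \emph{ratchet vector}
\begin{equation}\label{eq:b}
 \bb=-\frac1{|V_0|}\sum_{e\in E_0}c_e\,\Gamma(p_e)\,\nabla\chi(e)\,\nabla h(e)\in\RR^2.
\end{equation}

\begin{theorem}\label{thm:main}
Fix a periodic network and a profile with $\bb\ne0$. There is $\delta_0>0$ such that for $0<|\delta|<\delta_0$, from every starting vertex, the walk \eqref{eq:law} satisfies
\[
 \frac{h(S_n)}n\longrightarrow v_\delta\ne0,\qquad
 \frac{R_n}n\longrightarrow\theta_\delta>0\qquad\text{a.s.},
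\]
with deterministic limits, and $(h(S_n)-nv_\delta)/\sqrt n$ converges in law to a centred Gaussian vector. Moreover,
\begin{equation}\label{eq:velocity}
 \lim_{\delta\to0}\frac{v_\delta}{\delta\,\theta_\delta}=\bb.
\end{equation}
\end{theorem}

Thus each newly visited vertex displaces the walk by about $\delta\bb$. The hypothesis holds generically for every nontrivial profile.

\begin{theorem}\label{thm:generic}
Fix a nonconstant profile and $N\ge2$. The $(N\ZZ)^2$-periodic conductances on $\ZZ^2$ for which $\bb=0$ form a closed subset of $(0,\infty)^{2N^2}$ of Lebesgue measure zero.
\end{theorem}

Theorem \ref{thm:orrw} follows from these two results and Example \ref{ex:Gstar}, because on a periodic subgraph of $\ZZ^2$ the map $h$ differs from an invertible linear map by a bounded function.

\begin{remark}
Summation by parts gives $\sum_{e\in E_0}c_e\nabla\chi(e)\nabla h(e)=0$. So $\bb=0$ if all the numbers $p_e$ coincide, as on $\ZZ^2$ with unit conductances. It also vanishes if the network has a nontrivial rotational symmetry. A nonzero drift therefore needs some asymmetry of the network, although the reinforcement rule has none.
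\end{remark}

The main estimate ties the position of the walk to its range. It does not require $\bb\ne0$.

\begin{proposition}\label{prop:drift}
For every $\eta>0$ there are $\delta_1>0$ and $K<\infty$ such that, for $|\delta|\le\delta_1$, every starting vertex, $n\ge1$ and $t>0$,
\begin{equation}\label{eq:drift}
 \PP\Bigl(\bigl|h(S_n)-h(S_0)-\delta R_n\bb\bigr|>\eta|\delta|R_n+t\Bigr)
 \le K\exp\Bigl(-\frac{t^2}{Kn}\Bigr).
\end{equation}
\end{proposition}

\subsection{Proof strategy}

As in \cite{Qin}, we group the drift by the place where it is spent. For the once-reinforced walk, let $\sigma_1(e)=\pm1$ record the direction of the first crossing of $e$. Then
\[
 h(S_n)+\delta\sum_{e:\,N_n(e)\ge1}\sigma_1(e)\nabla h(e)
\]
is a martingale. Martingales of this type go back to \cite{Davis,Sellke,Vervoort}. The problem is to evaluate the sum.

The first observation is that a walk arriving from far away does not cross an edge in a uniformly random direction. In Section \ref{sec:resistance} we compute the bias exactly for the unreinforced walk. Its limit at infinity is $c_e\nabla\chi(e)/(2-p_e)$. Without the denominator, these biases would cancel over a period. With it, they generically do not.

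The second observation is that recurrence of the unreinforced walk makes the bias robust. Once that walk comes within a fixed large distance of a period cell, it crosses all the edges of the cell in a bounded time with high probability. For small $\delta$ the reinforced walk does the same, whatever its past. A completed cell never contributes again. This gives Proposition \ref{prop:drift}, proved in Section \ref{sec:drift}. There we also show that $R_n\ge n^{5/8}$ with high probability, so that the drift exceeds the martingale fluctuations.

Section \ref{sec:ballistic} turns these estimates into a positive speed by a regeneration argument. The passage from a large range to ballisticity follows the theory of excited random walks \cite{BW,BR,MPRV}. Section \ref{sec:examples} shows that $\bb\ne0$ for the networks of Theorem \ref{thm:orrw}. Section \ref{sec:extensions} treats constant conductances, and gives a recurrent network on which the walk is transient for all $\delta>0$ at once.

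Constants $c,C>0$ may vary between occurrences. They depend only on the network and the profile, except in Sections \ref{sec:ballistic} and \ref{sec:extensions}, where they may also depend on $\delta$. We write $d$ for the graph distance.

\section{Resistance estimates}\label{sec:resistance}

Let $\mathbf P_z$ and $\mathbf E_z$ refer to the unreinforced walk ($\delta=0$) started at $z$. We use standard facts on electrical networks; see \cite[Chapters 2 and 9]{LP}. A periodic network is roughly isometric to $\ZZ^2$. It is therefore recurrent, and its resistance metric satisfies
\begin{equation}\label{eq:log}
 \Res(x,y)\le C\log\bigl(2+d(x,y)\bigr).
\end{equation}
When a unit current enters at $z$ and leaves at a grounded vertex $y$, the voltage at $x$ is
\begin{equation}\label{eq:green}
 g_y(x,z)=\tfrac12\bigl(\Res(x,y)+\Res(y,z)-\Res(x,z)\bigr).
\end{equation}
As a function of $x$, the voltage $g=g_y(\cdot,z)$ satisfies
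\begin{equation}\label{eq:green-facts}
 \begin{gathered}
 \Delta g=\one_{\{y\}}-\one_{\{z\}},\qquad 0\le g\le\Res(y,z),\\
 |\nabla g|\le C,\qquad \sum_ec_e\bigl(\nabla g(e)\bigr)^2=\Res(y,z).
 \end{gathered}
\end{equation}

We first identify $\chi$ as a renormalized resistance to infinity.

\begin{lemma}\label{lem:limit}
There is a periodic function $\chi$ such that, for all $x,y\in V$,
\begin{equation}\label{eq:limit}
 \lim_{z\to\infty}\bigl(\Res(y,z)-\Res(x,z)\bigr)=\chi(y)-\chi(x).
\end{equation}
Up to an additive constant, it is the only periodic solution of \eqref{eq:chi}.
\end{lemma}

\begin{proof}
Fix $x,y$. By \eqref{eq:green}, the function
\begin{equation}\label{eq:varphi}
 \varphi(z)=\Res(y,z)-\Res(x,z)=2g_y(z,x)-\Res(x,y)
\end{equation}
is bounded, has finite energy, and is harmonic off $\{x,y\}$. Let $C_1=\max_e|\nabla h(e)|$, and consider the rings
\[
 K_m=\{z:m\le|h(z)|_\infty\le m+C_1\}.
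\]
Join each vertex of $K_m$ to a nearby point of one fixed orbit, and join these points along a square by translates of two fixed paths. This puts $K_m$ in a connected subgraph with at most $Cm$ edges, and each edge of $G$ is used for boundedly many $m$. By the Cauchy--Schwarz inequality,
\[
 \sum_{m\ge1}\frac1m\Bigl(\max_{K_m}\varphi-\min_{K_m}\varphi\Bigr)^2
 \le C\sum_ec_e\bigl(\nabla\varphi(e)\bigr)^2<\infty.
\]
So the oscillation on $K_m$ tends to zero along a subsequence. For large $m$, a walk started beyond $K_m$ hits $K_m$ before $\{x,y\}$, almost surely by recurrence. Optional stopping shows that all values of $\varphi$ beyond $K_m$ lie between its extreme values on $K_m$. Hence $\varphi$ has a limit $s(x,y)$ at infinity.

The function $s$ is translation invariant, and $s(x,y)+s(y,y')=s(x,y')$. For $k\in\ZZ^2$, it follows from \eqref{eq:log} that
\[
 n|s(x,x+k)|=|s(x,x+nk)|\le\Res(x,x+nk)=O(\log n).
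\]
Thus $s(x,x+k)=0$, and $s(x,y)=\chi(y)-\chi(x)$ for a periodic $\chi$.

For $z\ne y$, the first identity of \eqref{eq:green-facts} at the vertex $y$ reads $\sum_{x\sim y}c_{xy}g_y(x,z)=1$. By \eqref{eq:green}, this is
\[
 \sum_{x\sim y}c_{xy}\bigl(\Res(x,z)-\Res(y,z)\bigr)=\sum_{e\ni y}p_e-2.
\]
Letting $z\to\infty$ gives \eqref{eq:chi}. Uniqueness holds because periodic harmonic functions are constant.
\end{proof}

For $e=(x,y)$, let $\sigma_j(e)$ be $1$ if the $j$-th crossing of $e$ goes from $x$ to $y$, and $-1$ if it goes from $y$ to $x$.

\begin{lemma}\label{lem:signs}
For every edge $e=(x,y)$, every $z\in V$ and every $j\ge1$,
\[
 \mathbf E_z\sigma_j(e)
 =\frac{c_e\bigl(\Res(y,z)-\Res(x,z)\bigr)}{2-p_e}
   \Bigl(\frac{-p_e}{2-p_e}\Bigr)^{j-1}.
\]
In particular,
\begin{equation}\label{eq:cell-mean}
 \lim_{z\to\infty}\mathbf E_z\sum_{e\in E_0}\nabla h(e)\sum_{j=1}^Ja_j\sigma_j(e)=-|V_0|\,\bb.
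\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=c_e\varphi/(2-p_e)$, with $\varphi$ from \eqref{eq:varphi}, and put $\alpha=p_e/(2-p_e)$. Then
\[
 \psi(x)=\alpha,\qquad\psi(y)=-\alpha,\qquad
 \Delta\psi=c_e(1+\alpha)\bigl(\one_{\{y\}}-\one_{\{x\}}\bigr).
\]
Consider the process that equals $\psi(S_n)$ before the first crossing of $e$, and $\sigma_1(e)$ from then on. Before that crossing, its drift at $x$ is proportional to
\[
 \Delta\psi(x)+c_e\bigl(1-\psi(y)\bigr)=0,
\]
and its drift at $y$ is proportional to $\Delta\psi(y)+c_e(-1-\psi(x))=0$. At other vertices $\psi$ is harmonic. The process is therefore a bounded martingale, and recurrence gives $\mathbf E_z\sigma_1(e)=\psi(z)$.

After a crossing of sign $1$ the walk is at $y$, and after a crossing of sign $-1$ it is at $x$. The strong Markov property thus gives $\mathbf E_z\sigma_{j+1}(e)=-\alpha\,\mathbf E_z\sigma_j(e)$, which proves the first formula. The second follows from \eqref{eq:limit}, \eqref{eq:Gamma} and \eqref{eq:b}.
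\end{proof}

\section{Uniform drift and range estimates}\label{sec:drift}

In this section we assume $|\delta|\max|f|\le1/2$. All bounds are uniform in such $\delta$ and in the starting vertex.

\subsection{A martingale}

Let $F$ be a function on $V$ with bounded gradient. By \eqref{eq:law}, the variable
\[
 \frac{w(J)}{w\bigl(N_k(S_kS_{k+1})\bigr)}\bigl(F(S_{k+1})-F(S_k)\bigr)
\]
has conditional mean $w(J)\Delta F(S_k)/W_k$ given $\FF_k$. On the $j$-th crossing of an edge, its first factor equals $1+b_j$, where
\[
 b_j=\frac{w(J)}{w(j-1)}-1=\delta a_j+O(\delta^2)\quad(j\le J),
 \qquad b_j=0\quad(j>J).
\]
Summing over $k<n$ and grouping the terms by edges shows that
\begin{equation}\label{eq:martingale}
 M_n^F=F(S_n)-F(S_0)+\sum_e\nabla F(e)\sum_{j\le N_n(e)\wedge J}b_j\sigma_j(e)
       -w(J)\sum_{k<n}\frac{\Delta F(S_k)}{W_k}
\end{equation}
is a martingale. Its increments are bounded by $C\max|\nabla F|$, and their conditional variance at time $k$ is at most $C\sum_{e\ni S_k}c_e|\nabla F(e)|^2$. At most $CR_n$ edges contribute to the sum over $e$.

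\subsection{The drift}

We take $F=h$ and evaluate the edge sum one period cell at a time.

\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $k\in\ZZ^2$, let cell $k$ consist of the vertices $V_0+k$ and the edges $E_0+k$. Put
\[
 \xi_k(n)=\sum_{e\in E_0+k}\nabla h(e)\sum_{j\le N_n(e)\wedge J}a_j\sigma_j(e)
 +\bigl|\{S_0,\ldots,S_{n-1}\}\cap(V_0+k)\bigr|\,\bb.
\]
Then $|\xi_k(n)|\le C_0$ for a constant $C_0$. Since $\Delta h=0$, \eqref{eq:martingale} gives
\begin{equation}\label{eq:decomposition}
 h(S_n)-h(S_0)-\delta R_n\bb=M_n^h-\delta\sum_k\xi_k(n)+O(\delta^2R_n).
\end{equation}
Call a cell \emph{complete} at time $n$ if all its vertices belong to $\{S_0,\ldots,S_{n-1}\}$ and $N_n(e)\ge J$ for all its edges. After completion, $\xi_k$ is constant.

Fix $\epsilon\in(0,1/4)$. We choose a radius $\varrho$, a time $T$ and the number $\delta_1$, in this order. Let $B_k=\{x:|h(x)-k|\le\varrho\}$, and call $z\in B_k$ an entrance vertex if it has a neighbour outside $B_k$. Take $\varrho$ so large that $B_0$ contains $V_0$ and the endpoints of $E_0$, and that
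\[
 |\mathbf E_z\xi_0(\infty)|\le\epsilon\quad\text{for every entrance vertex $z$ of $B_0$}.
\]
This is possible by \eqref{eq:cell-mean}. By recurrence, we can then choose $T$ such that, from each of these finitely many vertices, the unreinforced walk completes cell $0$ by time $T$ with probability at least $1-\epsilon$. Finally, every transition probability in \eqref{eq:law} is within $C|\delta|$ of the unreinforced one. So for small $\delta_1$ and after any history, the law of the next $T$ steps is within total variation distance $\epsilon$ of the unreinforced law. In the rest of the proof, $K$ denotes constants that may depend on $\varrho$ and $T$.

Let $\zeta_k$ be the hitting time of $B_k$. Let $I_k$ indicate that cell $k$ is not complete at time $\zeta_k+T$, and put $\Xi_k=\xi_k(\zeta_k+T)$. On $\{1\le\zeta_k<\infty\}$, the walk is at an entrance vertex at time $\zeta_k$, and cell $k$ has not yet contributed to $\xi_k$. Hence $I_k$ and $\Xi_k$ are functions of $S_{\zeta_k}$ and the next $T$ steps, and our three choices give
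\begin{equation}\label{eq:trial}
 \EE[I_k\mid\FF_{\zeta_k}]\le2\epsilon,\qquad
 \bigl|\EE[\Xi_k\mid\FF_{\zeta_k}]\bigr|\le(1+4C_0)\epsilon.
\end{equation}

For each $m$, at most $K$ cells have $\zeta_k=m$. For $m\ge1$, the variable
\[
 Z_m=\sum_{k:\,\zeta_k=m}\Bigl((I_k,\Xi_k)-\EE[(I_k,\Xi_k)\mid\FF_m]\Bigr)
\]
is therefore bounded by $K$. It is $\FF_{m+T}$-measurable and has conditional mean zero given $\FF_m$. Thus the $Z_m$ with $m$ in a fixed residue class modulo $T$ are martingale differences. Apply Azuma's inequality to each class and to $M^h$. Outside an event of probability at most $Ke^{-t^2/(Kn)}$, we obtain
\[
 \Bigl|\sum_{1\le m\le n-T}Z_m\Bigr|\le t,\qquad|M_n^h|\le t.
\]
We work on the event where both bounds hold. With $\mathcal K=\{k:1\le\zeta_k\le n-T\}$, \eqref{eq:trial} yields
\[
 \sum_{k\in\mathcal K}I_k\le2\epsilon|\mathcal K|+t,\qquad
 \Bigl|\sum_{k\in\mathcal K}\Xi_k\Bigr|\le(1+4C_0)\epsilon|\mathcal K|+t.
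\]
Each $k\in\mathcal K$ with $I_k=0$ contributes at least one vertex to $R_n$. Hence $|\mathcal K|\le2R_n+2t$. For $k\in\mathcal K$ we also have $|\xi_k(n)-\Xi_k|\le2C_0I_k$. A cell outside $\mathcal K$ has $\xi_k(n)=0$ unless $\zeta_k=0$ or $n-T<\zeta_k\le n$, and there are at most $K$ such cells. Altogether,
\[
 \Bigl|\sum_k\xi_k(n)\Bigr|\le C\epsilon R_n+Ct+K,
\]
where $C$ does not depend on $\epsilon$. By \eqref{eq:decomposition},
\[
 \bigl|h(S_n)-h(S_0)-\delta R_n\bb\bigr|\le C(\epsilon+|\delta|)|\delta|R_n+Ct+K.
\]
Choose $\epsilon$ and then $\delta_1$ so that $C(\epsilon+\delta_1)\le\eta$. Rescaling $t$ and enlarging $K$ gives \eqref{eq:drift}.
\end{proof}

\subsection{The range}

Proposition \ref{prop:drift} is useful only when $R_n$ is much larger than $\sqrt n$. On $\ZZ^2$, the lower bound of \cite{BP} has the better exponent $2/3$. We need a tail estimate on general periodic networks, and obtain one by testing \eqref{eq:martingale} against a voltage.

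\begin{lemma}\label{lem:range}
For every $n\ge1$, we have $\PP(R_n\le n^{5/8})\le C\exp(-n^{1/3})$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $L_i(z)=|\{k<i:S_k=z\}|$ and $m=\lceil n^{3/8}\rceil$, and set
\[
 \nu=n\wedge\inf\Bigl\{i:\max_zL_i(z)=m\Bigr\}.
\]
Fix $y$ with $d(S_0,y)=n+1$. For $z$ with $d(S_0,z)\le n$, let $M^z$ be the martingale \eqref{eq:martingale} for $F=g_y(\cdot,z)$. By \eqref{eq:log} and \eqref{eq:green-facts}, both $F$ and its energy are at most $C\log n$. The Cauchy--Schwarz inequality bounds the edge sum in \eqref{eq:martingale} at time $\nu$ by $C\sqrt{R_n\log n}$. The walk does not reach $y$ by time $n$, so
\begin{equation}\label{eq:local-time}
 cL_\nu(z)\le M_\nu^z+C\log n+C\sqrt{R_n\log n}.
\end{equation}
If $R_n\le n^{5/8}$, then $\max_zL_n(z)\ge m$, and hence $L_\nu(z)=m$ for some $z$. Since $\sqrt{R_n\log n}\le n^{5/16}\sqrt{\log n}=o(m)$, \eqref{eq:local-time} then gives $M_\nu^z\ge cm/2$.

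The martingale $M^z$ has bounded increments. Up to time $\nu$, the walk departs at most $m$ times from each vertex, so the sum of the conditional variances is at most $Cm\log n$. Freedman's inequality \cite{Freedman} gives
\[
 \PP(M_\nu^z\ge cm/2)\le\exp(-c'm/\log n).
\]
A union bound over the at most $Cn^2$ vertices $z$ completes the proof.
\end{proof}

\section{Ballisticity}\label{sec:ballistic}

We adapt the regeneration times of Sznitman and Zerner \cite{SZ}, used for excited walks in \cite{BR,MPRV}. The construction works for any $\delta$ with positive weights. It uses only that every step has conditional probability at least some $\kappa>0$, and that \eqref{eq:law} involves only the edges at the current vertex.

Fix $u\in\RR^2\setminus\{0\}$, and call $\ell(x)=u\cdot h(x)$ the level of $x$. Since $\ell$ is harmonic, a vertex with a lower neighbour also has a higher one. So there is an infinite path of strictly increasing level. Take a segment of it joining two vertices of one orbit, and repeat the segment periodically. This gives a bi-infinite periodic path $\gamma$ of strictly increasing level. Fix consecutive vertices $o^-,o$ of $\gamma$.

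Call a time $n\ge1$ \emph{fresh} if $(S_{n-1},S_n)$ is a translate of $(o^-,o)$ and $\ell(S_n)>\max_{m<n}\ell(S_m)$. A fresh time $n$ is a \emph{regeneration time} if $\ell(S_m)\ge\ell(S_n)$ for all $m\ge n$. Let $\PP^*$ be the law of the walk started at $o$, with the edge $o^-o$ crossed once and all other edges uncrossed. Put
\[
 D=\inf\{n:\ell(S_n)<\ell(S_0)\},\qquad q=\PP^*(D=\infty).
\]
At a fresh time $n$, the entering edge is the only crossed edge that touches $\{\ell\ge\ell(S_n)\}$. Consequently, given $\FF_n$, the future up to its first visit to $\{\ell<\ell(S_n)\}$ is a translate of the $\PP^*$-walk stopped at $D$.

From any vertex, a bounded number of steps suffices to reach a translate of $\gamma$ and follow it to a translate of $o$ above all the vertices passed on the way. So each time the walk sets a new record level, it produces a fresh time within a bounded number of steps with conditional probability at least $c$. On $\{\sup_n\ell(S_n)=\infty\}$ there are therefore infinitely many fresh times. Moreover, after any stopping time,
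\begin{equation}\label{eq:overshoot}
 \text{(level at the next fresh time)}-\text{(current record level)}\le CU,
\end{equation}
where $U$ is conditionally dominated by a fixed geometric variable.

\begin{lemma}\label{lem:regeneration}
The following statements hold.
\begin{enumerate}
\item[(a)] Almost surely, either $\sup_n\ell(S_n)=\infty$ or $\ell(S_n)\to-\infty$.
\item[(b)] If the walk started at $o$ has $\ell(S_n)\to\infty$ with positive probability, then $q>0$.
\item[(c)] Suppose that $q>0$. Almost surely on $\{\sup_n\ell(S_n)=\infty\}$, there are infinitely many regeneration times $\tau_1<\tau_2<\cdots$, and $\ell(S_n)\to\infty$. Given this event, the pieces of path between consecutive regeneration times, translated to start at $o$, are i.i.d. Each has the law of the path up to $\tau_1$ under $\PP^*(\,\cdot\mid D=\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $L$, from every visit to $\{\ell\ge-L\}$ the walk exceeds level $L$ within a bounded time, with probability bounded below in terms of $L$. This gives (a).

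For (b), choose $H$ such that the event
\[
 A=\{\ell(S_n)>\ell(o)\text{ for all }n\ge H\}
\]
has positive probability for the walk started at $o$. On $A$, the level never drops below $\ell(o)-CH$. Start a translate of the $\PP^*$-walk at a translate of $o$ on $\gamma$ with level below $\ell(o)-CH$. With positive probability it follows $\gamma$ up to $o$. The edges crossed so far then lie in $\{\ell\le\ell(o)\}$. Along a continuation belonging to $A$, they affect only the first $H$ transition probabilities. So the continuation belongs to $A$ with conditional probability at least $\kappa^H\PP(A)$, and in that case $D=\infty$.

For (c), let $\nu_1$ be the first fresh time. Let $D_i$ be the first time after $\nu_i$ at which the level drops below $\ell(S_{\nu_i})$, and let $\nu_{i+1}$ be the first fresh time after $D_i$. Given $\FF_{\nu_i}$, on $\{\nu_i<\infty\}$, we have $D_i=\infty$ with probability $q$. So on $\{\sup_n\ell(S_n)=\infty\}$ some $D_i$ is infinite almost surely, and the corresponding $\nu_i$ is $\tau_1$. The event $\{\tau_1=n\}$ is the intersection of an event in $\FF_n$, on which $n$ is fresh, with the event that the level never again drops below $\ell(S_n)$. Given the path up to $\tau_1$, the translated future therefore has law $\PP^*(\,\cdot\mid D=\infty)$. Under this law the level is unbounded above, by (a). Iterating proves (c).
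\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:drift} with $\eta=|\bb|/2$, and choose $\delta_0\le\delta_1$ so that Lemma \ref{lem:range} applies. Fix $0<|\delta|<\delta_0$, and let $u$ be the unit vector in the direction $\delta\bb$. Take $t=n^{9/16}$ in \eqref{eq:drift}. Outside an event of probability $C\exp(-cn^{1/8})$,
\[
 \ell(S_n)-\ell(S_0)\ge\tfrac12|\delta||\bb|R_n-n^{9/16}
 \ge\tfrac12|\delta||\bb|n^{5/8}-n^{9/16}.
\]
Hence, from every starting vertex,
\begin{equation}\label{eq:tail}
 \PP\bigl(\ell(S_n)-\ell(S_0)\le n^{3/5}\bigr)\le C\exp(-cn^{1/8}).
\end{equation}
The same bound holds under $\PP^*$, which is obtained by starting at $o^-$ and conditioning on the first step. By the Borel--Cantelli lemma, $\ell(S_n)\to\infty$ almost surely. Lemma \ref{lem:regeneration} gives $q>0$ and an infinite sequence of regeneration times.

We show that $\tau_1$ has all moments under $\PP^*$. By \eqref{eq:tail},
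\[
 \PP^*(D=n)\le C\exp(-cn^{1/8}).
\]
Use the times $\nu_i,D_i$ of the preceding proof, and put
\[
 Y_i=\bigl(\ell(S_{\nu_{i+1}})-\ell(S_{\nu_i})\bigr)\one_{\{D_i<\infty\}},
\]
with $Y_i=0$ if $\nu_i=\infty$. Between $\nu_i$ and $D_i$ the record level rises by at most $C(D_i-\nu_i)$. Together with \eqref{eq:overshoot}, this gives, for every $r\ge1$,
\[
 \EE^*Y_i^r\le C_r\,\PP^*(\nu_i<\infty)\le C_r(1-q)^{i-1}.
\]
By \eqref{eq:overshoot} and Minkowski's inequality, $\ell(S_{\tau_1})=\ell(S_{\nu_1})+\sum_iY_i$ has all moments. If $\tau_1>n$, then $\ell(S_n)<\ell(S_{\tau_1})$. Therefore
\[
 \PP^*(\tau_1>n)\le\PP^*\bigl(\ell(S_n)-\ell(o)\le n^{3/5}\bigr)
 +\PP^*\bigl(\ell(S_{\tau_1})-\ell(o)>n^{3/5}\bigr),
\]
which decays faster than every power of $n$.

The pieces between regeneration times are thus i.i.d., and their durations have all moments. The vertex sets $\{S_m:\tau_i\le m<\tau_{i+1}\}$ occupy disjoint intervals of levels. The strong law of large numbers gives the two almost sure limits, with
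\[
 v_\delta=\frac{\EE^*[h(S_{\tau_1})-h(o)\mid D=\infty]}{\EE^*[\tau_1\mid D=\infty]},
 \qquad
 \theta_\delta=\frac{\EE^*[R_{\tau_1}\mid D=\infty]}{\EE^*[\tau_1\mid D=\infty]}.
\]
Here $u\cdot v_\delta>0$ and $\theta_\delta>0$. The Gaussian limit is the central limit theorem for renewal reward processes.

Finally, fix any $\eta>0$. For all sufficiently small $\delta\ne0$, take $t=n^{9/16}$ in \eqref{eq:drift}, divide by $n$, and let $n\to\infty$. This gives $|v_\delta-\delta\theta_\delta\bb|\le\eta|\delta|\theta_\delta$, which proves \eqref{eq:velocity}.
\end{proof}

\section{Networks with nonzero ratchet vector}\label{sec:examples}

We use one classical fact. On $\ZZ^2$ with all edge resistances equal to $r$, the effective resistance between neighbours is $r/2$. Equivalently, after an edge is deleted, the resistance between its endpoints is $r$.

\begin{example}\label{ex:Gstar}
Consider the once-reinforced walk on $G_*$. Let the generators of $\ZZ^2$ act by the translations $(4,1)$ and $(0,4)$, so that $|V_0|=9$. Each connection between neighbouring dots in Figure \ref{fig:graph} has resistance $4$. Seen from the dots, the network is thus $\ZZ^2$ with edge resistances $4$.

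Deleting an edge outside the squares leaves resistance $3+4=7$ between its endpoints, so $p_e=7/8$. For an edge of a square, the remaining resistance is $1+(\frac12+\frac17)^{-1}=\frac{23}9$, so $p_e=23/32$. The corresponding values of $\Gamma$ are $8/9$ and $32/41$. One checks directly that \eqref{eq:chi} is solved by the following periodic function, which takes the values $3/8,1/2,3/8$ at the interior vertices of a vertical connection:
\[
 \begin{array}{c|ccccc}
 x&(0,0)&(1,0)&(2,0),\ (1,1)&(2,1)&(3,1)\\ \hline
 \chi(x)&0&3/8&23/32&1/2&3/8
 \end{array}
\]
On a vertical connection, $\Gamma(p_e)$ and $\nabla h(e)$ are constant, so its contribution to \eqref{eq:b} telescopes to zero. A row connection carries the total current $(1/4,0)$, split equally between the two sides of the square. Along it, $\chi$ increases by $1/8$ across the square and by $-1/8$ in total across the other three edges. Hence
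\[
 \bb=-\frac19\cdot\frac14\cdot\frac18\Bigl(\frac{32}{41}-\frac89\Bigr)(1,0)
 =\frac5{13284}\,(1,0)\ne0.
\]
For small $\delta>0$, the walk on $G_*$ therefore moves in approximately the direction $(4,1)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal C$ be the set of $(N\ZZ)^2$-periodic vectors $c$ of nonnegative conductances whose positive edges form a connected spanning subgraph of $\ZZ^2$. We first show that $\bb$ is real-analytic near every point of $\mathcal C$.

Let $\mathcal H$ be the Hilbert space of functions on $\ZZ^2$ of finite energy for unit conductances, modulo constants. For $c\in\mathcal C$, the endpoints of every edge are joined by a path of positive edges of bounded length. The form $\sum_ec_e(\nabla F(e))^2$ is therefore bounded and coercive on $\mathcal H$. It is represented by an invertible operator $\mathcal L_c$ that depends linearly on $c$. Let $\lambda_{xy}\in\mathcal H$ represent the functional $F\mapsto F(y)-F(x)$. By the Dirichlet principle,
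\[
 \Res(x,y)=\langle\lambda_{xy},\mathcal L_c^{-1}\lambda_{xy}\rangle,
\]
so each $p_e$ is analytic in $c$. The gradients of $h$ and $\chi$ are the unique solutions of finite linear systems with analytic coefficients. Thus \eqref{eq:b} is analytic.

The zero set of an analytic function on $(0,\infty)^{2N^2}$ that does not vanish identically is closed and has measure zero. By continuity, it suffices to find one $c\in\mathcal C$ with $\bb\ne0$.

Give conductance one to the vertical edges in the columns $N\ZZ\times\ZZ$, and zero to all other vertical edges. In each row, give the $N$ horizontal edges between consecutive such columns the resistances $r_1,\ldots,r_N>0$, where $\sum_ir_i=1$. Seen from these columns, the network is $\ZZ^2$ with unit resistances. So the $i$-th horizontal edge has $p_e=1-r_i/2$, and the vertical edges that are present have $p_e=1/2$.

Put $s_i=r_1+\cdots+r_i$, with $s_0=0$. At the $i$-th vertex of a horizontal segment, set $\chi=s_i(1-s_i)/2$. On the $i$-th edge, oriented to the right,
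\[
 c_e\nabla\chi(e)=\tfrac12(1-s_{i-1}-s_i).
\]
It follows that $\Delta\chi=-(r_i+r_{i+1})/2$ at an interior vertex, and $\Delta\chi=1-(r_1+r_N)/2$ on the retained columns. This is \eqref{eq:chi}. The first coordinate of $h$ carries unit current along each row, and $\nabla\chi=0$ on vertical edges. A period cell has $N$ rows and $N^2$ vertices, so the first coordinate of $\bb$ is
\[
 -\frac1{2N}\sum_{i=1}^Nr_i(1-s_{i-1}-s_i)\,\Gamma(1-r_i/2).
\]
Let $(r_1,\ldots,r_N)\to(r,1-r,0,\ldots,0)$, with $0<r<1$. The expression tends to
\[
 -\frac{r(1-r)}{2N}\Bigl[\Gamma\Bigl(1-\frac r2\Bigr)-\Gamma\Bigl(\frac{1+r}2\Bigr)\Bigr].
\]
If this vanished for all $r$, the rational function $\Gamma$ would satisfy $\Gamma(p)=\Gamma(3/2-p)$. But $f$ is nonconstant, so some $a_j$ is nonzero, and \eqref{eq:Gamma} has exactly one pole, at $p=2$. The reflected function has its pole at $p=-1/2$. Thus $\bb\ne0$ for some choice of the $r_i$.
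\end{proof}

\section{Extensions}\label{sec:extensions}

We give two complements, neither of which requires $\delta$ to be small. The first shows that the directional escape in Theorem \ref{thm:orrw} cannot occur with constant conductances. It uses a zero--one law of Kalikow's type \cite{Kalikow}.

\begin{proposition}\label{prop:symmetric}
Consider the walk \eqref{eq:law} on $\ZZ^2$ with constant conductances, for any profile and any $\delta$ giving positive weights. For every $u\ne0$, almost surely,
\[
 \limsup_{n\to\infty}u\cdot S_n=+\infty,\qquad\liminf_{n\to\infty}u\cdot S_n=-\infty.
\]
\end{proposition}

\begin{proof}
Here $h(x)=x$. Let $A_u=\{u\cdot S_n\to+\infty\}$. The three parts of Lemma \ref{lem:regeneration} show that
\begin{equation}\label{eq:zero-one}
 \PP(A_u)>0\quad\Longrightarrow\quad\PP(A_u\cup A_{-u})=1.
\end{equation}
By part (a), it suffices to prove that $\PP(A_u)=0$ for every $u\ne0$.

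Let $e_1,e_2$ be the coordinate vectors, and suppose that $\PP(A_{e_1})>0$. Take $\gamma$ to be the horizontal axis. Given $A_{e_1}$, the vertical displacements between regeneration times are i.i.d. They are symmetric, by reflection in that axis. By the Hewitt--Savage zero--one law, their partial sums almost surely tend neither to $+\infty$ nor to $-\infty$. Thus $A_{e_1}\cap(A_{e_2}\cup A_{-e_2})$ is null. However, rotation gives $\PP(A_{e_2})>0$, and then $\PP(A_{e_2}\cup A_{-e_2})=1$ by \eqref{eq:zero-one}. This contradiction settles the four coordinate directions.

Now let $u=(u_1,u_2)$ with $u_1u_2\ne0$, and put $u'=(u_1,-u_2)$. If $\PP(A_u)>0$, then reflection and \eqref{eq:zero-one} give $\PP(A_{u'}\cup A_{-u'})=1$. Up to a null set, $A_u$ is then contained in $A_{u+u'}\cup A_{u-u'}$. Both $u+u'$ and $u-u'$ point along coordinate directions, so $\PP(A_u)=0$ after all.
\end{proof}

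If periodicity and bounded degrees are given up, a single network works for every positive reinforcement.

\begin{proposition}\label{prop:all}
There is a recurrent, locally finite planar network, with conductances in $\{1,2\}$, on which the once-reinforced walk is almost surely transient for every $\delta>0$.
\end{proposition}

\begin{proof}
Take hubs $0,1,2,\ldots$, and join hub $j-1$ to hub $j$ by $j$ disjoint paths of length two. On each path, the edge at $j-1$ has conductance $1$ and the edge at $j$ has conductance $2$. The $j$-th block has resistance $3/(2j)$, so the network is recurrent.

Fix $\delta>0$ and observe the walk at its successive visits to hubs. On an unused path, a walk entering from the left exits on the right with probability $2/(3+\delta)$. A walk entering from the right exits on the left with probability $1/(3+2\delta)$. Suppose that the walk is at hub $j$, and that only $O(\sqrt j)$ paths of the two adjacent blocks have been used. It then moves to $j+1$ and $j-1$ with probabilities within $O(j^{-1/2})$ of
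\[
 p_+=\frac13\cdot\frac2{3+\delta}\qquad\text{and}\qquad
 p_-=\frac23\cdot\frac1{3+2\delta},
\]
respectively. Note that $p_+>p_-$.

Every hub is reached almost surely, since the transition probabilities on a finite set of vertices are bounded below. At the first visit to a large hub $m$, the next hub is $m+1$ with conditional probability at least $c$. On this event, let $\zeta$ be the first later time at which the walk returns to $m$, or some hub $j>m$ has been visited more than $\sqrt j$ times. Up to $\zeta$, the hub increments dominate those of a fixed random walk with positive drift. So after each visit to a hub $j>m$ before $\zeta$, the walk has conditional probability at least some $c_1>0$ of visiting only hubs above $j$ up to and including time $\zeta$. Hence, for large $m$, the conditional probability of $\{\zeta=\infty\}$ is at least
\[
 c_1-\sum_{j>m}(1-c_1)^{\sqrt j-1}\ge\frac{c_1}2.
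\]
On this event every vertex is visited finitely often. The conditional probability of transience at the first visit to $m$ is thus bounded below, uniformly in large $m$. L\'evy's zero--one law completes the proof.
\end{proof}

\end{document}
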